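\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\setlist{itemsep=0pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\logic}[1]{\mathbf{#1}}
\newcommand{\QInt}{\logic{QInt}}
\newcommand{\QLC}{\logic{QLC}}
\newcommand{\QLCcd}{\logic{QLC.cd}}
\newcommand{\Le}{\mathop{\mathtt{QSIL}^{e}}}
\newcommand{\Lc}{\mathop{\mathtt{QSIL}^{c}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\Fin}{\mathscr{F}}
\newcommand{\La}{\mathcal{L}_1}
\newcommand{\Lb}{\mathcal{L}_2}
\newcommand{\ini}{\mathsf{in}}
\newcommand{\fin}{\mathsf{fin}}
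\newcommand{\sig}{\mathsf{sig}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\State}{\mathit{State}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Move}{\mathit{Move}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\tup}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Superintuitionistic predicate logics of linear frames:\\
two individual variables and one unary predicate letter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the superintuitionistic predicate logic $\QLC$ of linear Kripke frames is undecidable ($\Sigma^0_1$-complete) already for positive formulas with two individual variables and a single unary predicate letter. Under the constant domain condition, two unary letters give undecidability and one does not. This determines all the decidable fragments of the two logics that are specified by a number of variables and a set of predicate letters. The undecidability extends to every logic between the intuitionistic logic and the logic of finite linear frames. In the same languages, the logic of $\omega$ is $\Pi^1_1$-complete, the logic of $\omega^\ast$ is $\Pi^0_1$-complete, and the logic of Noetherian linear frames is $\Pi^1_2$-complete; we also find the exact complexity for every computable linear frame. The proofs rest on two ideas: an individual is treated as a row of a table of truth values, and the entries of the row are stored as the worlds at which auxiliary individuals enter the domain.
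\end{abstract}

\section{Introduction}

The subject of this paper is the border between the decidable and the undecidable fragments of $\QLC$, the extension of the intuitionistic predicate logic $\QInt$ by the scheme $(\varphi\to\psi)\vee(\psi\to\varphi)$. It is the logic of linear Kripke frames with expanding domains~\cite{Corsi,GShS}. Its constant domain companion $\QLCcd$ is the logic of linear frames with constant domains~\cite{Takano}, also known as the standard first-order G\"odel logic.

In classical logic, either of two restrictions ensures decidability: using only unary predicate letters, or using only two individual variables~\cite{BGG}. For $\QInt$ this is not so. Its two-variable fragment is undecidable~\cite{KKZ}, and remains so with a single unary letter; the same holds for all logics between $\QInt$ and the logic $\logic{QKC}$ of the weak excluded middle~\cite{RSh19}. These proofs use large antichains of worlds, and so say nothing about linear frames.

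For linear frames, the following is known. The one-variable fragments of $\QLC$ and $\QLCcd$ are decidable~\cite{CMRT}. M.\,Baaz, A.\,Ciabattoni, and C.\,Ferm\"uller~\cite{BCF} proved, without the restriction to two variables, that the monadic fragments of the infinite-valued G\"odel logics are undecidable, with the possible exception of the logic~$\logic{G}_\uparrow$. The two-variable problem was solved by M.\,Rybakov~\cite{Ryb}, whose paper is the closest to ours. He showed that $\QLC$ and $\QLCcd$ are $\Sigma^0_1$-complete for positive formulas with two variables, one binary letter, and infinitely many unary letters, and that the logics of the frame $\omega$ are both $\Sigma^0_1$-hard and $\Pi^0_1$-hard in that language. In the unrestricted language, the constant domain logic of $\omega$, which is the G\"odel logic $\logic{G}_\downarrow$, is $\Pi^1_1$-complete~\cite{ABF}. Three questions are left open in~\cite{Ryb}: whether the binary letter can be removed, whether finitely many unary letters suffice, and how complex the two-variable logics of $\omega^\ast$ and of Noetherian orders are.

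We answer all three. We prove that the positive fragment of $\QLC$ is $\Sigma^0_1$-complete with two variables and \emph{one unary letter}, and that of $\QLCcd$ with two variables and \emph{two unary letters} (Theorem~\ref{th:main}). None of these numbers can be lowered, and we obtain a complete list of the decidable fragments (Theorem~\ref{th:class}). In the same languages, with one letter for expanding and two letters for constant domains,
\begin{itemize}
\item the logic of a class of linear frames is decidable only if the sizes of the frames have a common finite bound (Corollary~\ref{cor:dich});
\item the logic of $\omega^\ast$ is $\Pi^0_1$-complete, which also settles the case of $\logic{G}_\uparrow$ (Corollaries~\ref{cor:fin} and~\ref{cor:goedel});
\item the logic of $\omega$ is $\Pi^1_1$-complete, and the logic of every infinite computable linear frame is complete for one of $\Pi^0_1$, $\Sigma^0_1$, $\Pi^1_1$, according to an explicit criterion (Corollary~\ref{cor:omega} and Theorem~\ref{th:countable});
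\item the logics of well-orders and of Noetherian linear frames are $\Pi^1_2$-complete (Theorem~\ref{th:noeth}).
\end{itemize}

\section{Syntax and semantics}

Formulas are built from predicate letters and $\bot$ by means of $\wedge$, $\vee$, $\to$, $\forall$, $\exists$; the symbols $\neg$ and $\leftrightarrow$ are the usual abbreviations. There are no constants, function symbols, or equality. Formulas without $\bot$ are \emph{positive}, and $L^+$ is the set of positive formulas of a logic~$L$. Fix unary letters $P$ and~$E$. Let $\La$ be the language whose only variables are $x,y$ and whose only predicate letter is $P$, and let $\Lb$ be its extension by~$E$.

A \emph{frame} is a non-empty partial order $\F=\tup{W,\le}$. The \emph{cone} of a world $w$ is the subframe $\{u:u\ge w\}$. A \emph{model} on $\F$ assigns to each world $w$ a non-empty domain $D_w$ and an interpretation of the predicate letters in $D_w$, so that both the domains and the interpretations grow along~$\le$. It has \emph{constant domains} if all $D_w$ coincide. The relation $w\models\varphi(\bar a)$, for $\bar a$ in $D_w$, is defined as usual: atoms, $\bot$, $\wedge$, $\vee$, and $\exists$ are evaluated at $w$ classically, while
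$$
\begin{array}{lcl}
w\models\varphi\to\psi & \iff & u\models\varphi \mbox{ implies } u\models\psi, \mbox{ for all } u\ge w;\\
w\models\forall x\,\varphi(x) & \iff & u\models\varphi(a), \mbox{ for all } u\ge w \mbox{ and } a\in D_u.
\end{array}
$$
A sentence is \emph{refuted on} $\F$ if it fails at some world of some model on~$\F$. As in~\cite{Ryb}, $\Le\Cl$ is the set of formulas true in all models on the frames of a class $\Cl$, and $\Lc\Cl$ is the set of those true in all such models with constant domains; likewise for a single frame. The logic $\QInt$ is $\Le\Cl$ for the class $\Cl$ of all frames. For the class $\Cl$ of linear frames, $\Le\Cl=\QLC$ and $\Lc\Cl=\QLCcd$~\cite{Corsi,Takano}.

We write $\omega$ for $\tup{\N,\le}$, $\omega^\ast$ for its converse, $1+\omega^\ast$ for $\omega^\ast$ with a least world added, and $\Fin$ for the class of finite linear frames. A linear order is \emph{scattered} if $\Q$ does not embed into it, and \emph{Noetherian} if $\omega$ does not.

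The following standard facts hold for both expanding and constant domains.
\begin{enumerate}[label=(K\arabic*)]
\item Truth is inherited upwards, and truth at $w$ depends only on the cone of~$w$. A model on the cone of $w$ extends to the whole frame: give the remaining worlds the domain $D_w$ and empty predicates.
\item Let $h\colon\F\to\F'$ be a monotone surjection of linear frames. A model on $\F'$ yields a model on $\F$ in which each $w$ has the same domain and satisfies the same formulas as~$h(w)$.
\item A model is a classical two-sorted structure, in which the truth of a given formula is first-order definable. Hence the logic of a first-order finitely axiomatizable class of frames is recursively enumerable. By the L\"owenheim--Skolem theorem, a sentence refuted on $\F$ is refuted in a model with countably many individuals on a countable elementary subframe of $\F$, and on $\F$ itself if $\F$ is countable.
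\end{enumerate}

We work with expanding domains and pass to constant ones through an existence predicate, a well-known device. For an $\La$-sentence $\varphi$, let $\varphi'$ result from relativizing the quantifiers: $\forall z\,\psi$ becomes $\forall z\,(E(z)\to\psi')$ and $\exists z\,\psi$ becomes $\exists z\,(E(z)\wedge\psi')$. Put $\varphi^E=\exists x\,E(x)\to\varphi'$. For a letter $R$ of arity at least two, let $\varphi^R$ result from $\varphi^E$ by substituting $R(x,x,\ldots,x)$ for $P(x)$ and $\exists y\,R(x,y,\ldots,y)$ for $E(x)$, and symmetrically for $P(y)$ and~$E(y)$. Both sentences have two variables, and are positive if $\varphi$ is.

\begin{lemma}\label{lem:rel}
Let $\varphi$ be an $\La$-sentence and let $\chi$ be $\varphi^E$ or $\varphi^R$. For every frame $\F$,
$$
\varphi\in\Le\F \iff \chi\in\Le\F \iff \chi\in\Lc\F.
$$
\end{lemma}

\begin{proof}
Given a model with $w\models\exists x\,E(x)$, define a new model on the cone of $w$ by shrinking each $D_u$ to $\{a\in D_u:u\models E(a)\}$. By induction on $\psi$, for parameters in the new domains, $\psi$ holds at a world of the new model exactly when $\psi'$ holds there in the old one. So if $\varphi^E$ is refuted on $\F$, then so is~$\varphi$. The same follows for the substitution instance~$\varphi^R$.

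Since $\Le\F\subseteq\Lc\F$, it remains to turn a model refuting $\varphi$ into a constant domain model refuting~$\chi$. Take as the domain the union of all $D_w$ together with one new element, keep $P$, and interpret $E$ at $w$ as~$D_w$. Shrinking gives back the original model, so $\varphi^E$ is refuted. Now let $R(a,b,\ldots)$ mean $P(a)$ if $a=b$, and $E(a)$ otherwise. As $P(a)$ implies $E(a)$ and there are at least two individuals, the substituted formulas are equivalent to $P$ and~$E$. Thus $\varphi^R$ is refuted too.
\end{proof}

\section{Register machines}

Our lower bounds come from problems about machines of the following kind. A \emph{machine} has $m\ge2$ integer registers, a finite set of states containing three distinct states $\ini$, $\fin$, $\sig$, and a finite set of instructions $\tup{s,\gamma,\delta,s'}$. Here $s\ne\fin$ and $s'$ are states, $\gamma(r_1,\ldots,r_m)$ is a Boolean combination of equalities $r_i=r_j$, and $\delta\in\{-1,0,1\}^m$. The instruction leads from a configuration $\tup{s,\bar r}$ with $\gamma(\bar r)$ true to $\tup{s',\bar r+\delta}$. A \emph{computation} is a finite or infinite sequence of configurations $\tup{s_n,\bar r(n)}$ that starts with $\tup{\ini,\bar0}$ and proceeds by instructions. It is \emph{accepting} if it ends in $\fin$, and \emph{recurrent} if it visits $\sig$ infinitely often. Its \emph{output} is the relation $\{\tup{r_1(n),r_2(n)}:s_n=\sig\}$.

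A machine is \emph{non-negative} if no computation makes a register negative. It is \emph{drifting} if, in addition, all registers tend to infinity along every infinite computation.

A nondeterministic counter machine~\cite{Minsky} can be regarded as a non-negative machine: keep an extra register at $0$ and test for zero by comparing with it. To make it drifting, replace each instruction $\tup{s,\gamma,\delta,s'}$ by $\tup{s,\gamma,\delta,t}$ and $\tup{t,r_1=r_1,\bar1,s'}$, with a new state~$t$. Adding $1$ to all registers does not affect the tests, so the existence of accepting, infinite, and recurrent computations is unchanged.

Let $K_0$ be the set of those $e$ for which the $e$th partial recursive function takes the value $0$ at $e$, and $K_1$ the set of those for which it takes a non-zero value. These sets are $\Sigma^0_1$-complete and recursively inseparable~\cite{Rogers}. The next lemma collects routine facts; part~(b) goes back to~\cite{HPS}.

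\begin{lemma}\label{lem:mach}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a computable sequence of drifting machines $M_e$ such that $M_e$ has an accepting computation iff $e\in K_0$, and an infinite computation iff $e\notin K_0\cup K_1$.
\item For every $\Sigma^1_1$ set $K$, there is a computable sequence of drifting machines $M_e$ without accepting computations such that $e\in K$ iff $M_e$ has a recurrent computation.
\item For every $\Sigma^1_2$ set $K$, there is a computable sequence of non-negative machines $M_e$ without accepting computations such that $e\in K$ iff $M_e$ has an infinite computation with well-founded output.
\end{enumerate}
\end{lemma}

\begin{proof}
Counter machines compute all partial recursive functions, so it is enough to describe the algorithms. We use Kleene's normal forms for analytical sets~\cite{Rogers}; $\Phi$ stands for a decidable relation.

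(a) The machine deterministically computes the $e$th function at~$e$. It enters $\fin$ if the value is $0$, and stops in another state if the value is non-zero.

(b) Write $e\in K$ as $\exists f\in\N^\N\,\forall n\,\Phi(e,f|n)$. In round $n$, the machine checks $\Phi(e,f|n)$. If the check fails, it stops in a state other than~$\fin$. Otherwise it visits $\sig$, guesses $f(n)$ by incrementing a counter, and starts the next round.

(c) Write $e\in K$ as $\exists f\in\{0,1\}^\N\,\forall g\in\N^\N\,\exists n\,\neg\Phi(e,f|n,g|n)$. This says that, for some $f$, the tree of finite sequences $\tau$ satisfying $\Phi(e,f|n,\tau|n)$ for all $n\le|\tau|$ has no infinite branch. The machine goes through all non-empty $\tau$, guessing and storing the bits of $f$ as it needs them. If $\tau$ is in the tree, it visits $\sig$ with the codes of $\tau$ and of its parent in the first two registers. Each $\tau$ takes finitely many steps. So the outputs of the infinite computations are exactly the child--parent relations of these trees.
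\end{proof}

\section{Technique preliminaries}

We introduce a classical two-variable language for tables and translate it into~$\La$.

Fix \emph{columns} $C_1,\ldots,C_k$, where $k\ge1$. A \emph{table} $\T$ over a partial order $\tup{V,\le}$ consists of a non-empty set of \emph{rows} and, for each row $a$, its \emph{entries} $C_1(a),\ldots,C_k(a)\in V$. \emph{Table formulas} are classical first-order formulas with two variables $x,y$, ranging over rows, and atoms $C_i(z)\le C_j(z')$, where $z,z'\in\{x,y\}$. We use $=$ and $<$ between entries as abbreviations. Reversing the order in $\T$ gives a table $\T^\op$, and reversing all atoms of a sentence $\theta$ gives a sentence $\theta^\op$; thus, $\T\models\theta$ iff $\T^\op\models\theta^\op$.

Define positive $\La$-formulas, each with the single free variable $x$, by
\begin{equation}\label{eq:SB}
\begin{array}{lcl}
S_0(x) & = & P(x);\\
S_{i+1}(x) & = & \forall y\,\big(P(y)\vee(P(y)\to S_i(x))\big);\\
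B_i(x) & = & \exists y\,\big(P(y)\leftrightarrow S_i(x)\big).
\end{array}
\end{equation}
The formulas $S_i(y)$ and $B_i(y)$ are obtained by interchanging $x$ and $y$ throughout. The passage from $S_i$ to $S_{i+1}$ is a first-order version of the `next truth value' operator of quantified propositional G\"odel logic~\cite{BCZ}. The idea is as follows. Arrange the individuals in the order in which they acquire~$P$. Then $S_i(x)$ will say that the individual $i$ places before $x$ has acquired $P$, and $B_i(x)$ will say that this individual \emph{has entered the domain}. We are free to choose when that happens, so the $B_i$ can play the part of independent letters.

The formula $B_{i+1}$ will represent the column $C_i$, and $B_1$ will mark the world at which the table is read. Write $Q(x)$ for $B_1(x)$ and $x\approx y$ for $Q(x)\leftrightarrow Q(y)$. Bring table formulas to negation normal form and translate them as follows:
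$$
\begin{array}{lcl}
\big(C_i(z)\le C_j(z')\big)^\circ & = & \big(B_{j+1}(z')\to B_{i+1}(z)\big)\vee Q(x);\\
\big(\neg\, C_i(z)\le C_j(z')\big)^\circ & = & \big(B_{j+1}(z')\to B_{i+1}(z)\big)\to Q(x);\\
(\psi\wedge\chi)^\circ & = & \psi^\circ\wedge\chi^\circ;\\
(\psi\vee\chi)^\circ & = & \psi^\circ\vee\chi^\circ;\\
(\forall z\,\psi)^\circ & = & \forall z\,(x\approx y\to\psi^\circ);\\
(\exists z\,\psi)^\circ & = & \exists z\,(x\approx y\wedge\psi^\circ).
\end{array}
$$
For a table sentence $\theta$, put
$$
\theta^\sharp ~=~ \forall x\forall y\,\big(x\approx y\wedge\theta^\circ\to Q(x)\big).
$$
This is a positive $\La$-sentence, computable from~$\theta$. Here $Q(x)$ replaces falsity as in Friedman's translation~\cite{Friedman}; binary relations are obtained by comparing unary formulas also in~\cite{BCF}.

Consider any model, not necessarily linear, a world $w$, and $a\in D_w$. Let $\T(w,a)$ be the table whose rows are the $b\in D_w$ with $w\models a\approx b$, and whose entries are the upward closed sets
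$$
C_i(b)=\{u\ge w: u\models B_{i+1}(b)\},
$$
ordered by reverse inclusion. Thus,
\begin{equation}\label{eq:atom}
C_i(b)\le C_j(c)\iff w\models B_{j+1}(c)\to B_{i+1}(b).
\end{equation}
Below, $\psi(b,c)$ means that $b$ is assigned to $x$ and $c$ to~$y$.

\begin{lemma}\label{lem:transl}
Let $w\not\models Q(a)$, let $b,c$ be rows of $\T(w,a)$, and let $\psi$ be a table formula.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w\models\psi^\circ(b,c)$, then $\T(w,a)\models\psi(b,c)$.
\item If $u\models Q(a)$ for all $u>w$, then the converse holds as well.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Induction on~$\psi$. For literals, use \eqref{eq:atom} and $w\not\models Q(b)$. The cases of $\wedge$ and $\vee$ are immediate. For quantifiers, observe that when one variable denotes a row, $x\approx y$ holds at $w$ exactly when the other denotes a row too.

(b) We first check that, for every world $u$ and all $b',c'\in D_u$,
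\begin{equation}\label{eq:triv}
u\models Q(b')\wedge Q(c')\quad\Longrightarrow\quad u\models\psi^\circ(b',c').
\end{equation}
This goes by induction on $\psi$, and is clear for literals, $\wedge$, and~$\vee$. For $\exists z$, take the value of the other variable as a witness. For $\forall z$, note that at any world above $u$ the premise $x\approx y$ gives $Q$ for the new value of~$z$.

Now we prove the converse of (a), again by induction. Positive literals, $\wedge$, $\vee$, and $\exists$ are immediate. The translation of a true negative literal is an implication whose premise fails at $w$ and whose conclusion $Q(b)$ holds at all $u>w$; so it holds at~$w$. Finally, let $\T(w,a)\models\forall x\,\psi(x,c)$, and let $u\ge w$ and $b'\in D_u$ satisfy $u\models b'\approx c$. If $u=w$, then $b'$ is a row, and $u\models\psi^\circ(b',c)$ by the induction hypothesis. If $u>w$, then $u\models Q(c)$, hence $u\models Q(b')$, and \eqref{eq:triv} applies. The case of $\forall y$ is symmetric.
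\end{proof}

\begin{lemma}\label{lem:extract}
If $\theta^\sharp$ fails at a world $w_0$ of a model, then $\theta$ holds in a table over the upward closed subsets of the cone of $w_0$, ordered by reverse inclusion.
\end{lemma}

\begin{proof}
There are $w\ge w_0$ and $a,b\in D_w$ with $w\models a\approx b\wedge\theta^\circ(a,b)$ and $w\not\models Q(a)$. By Lemma~\ref{lem:transl}(a), $\T(w,a)\models\theta$.
\end{proof}

For the opposite direction, we use models in which every individual is identified with the world where it acquires~$P$. Call a model on a linear frame \emph{diagonal} if
\begin{itemize}
\item the set $\mathcal D$ of all its individuals is a set of worlds;
\item every $c\in\mathcal D$ belongs to $D_u$ for some $u<c$;
\item $w\models P(c)$ iff $c\le w$.
\end{itemize}
Let $c^{(0)}=c$, and let $c^{(i+1)}$ be the immediate predecessor of $c^{(i)}$ in $\mathcal D$, if there is one.

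\begin{lemma}\label{lem:key}
In a diagonal model, let $c\in D_w$ and let $c^{(i)}$ exist. Then
$$
w\models S_i(c)\iff c^{(i)}\le w,
\qquad\qquad
w\models B_i(c)\iff c^{(i)}\in D_w.
$$
\end{lemma}

\begin{proof}
We prove the first equivalence by induction on $i$, for all $w$ at once. For $i=0$ it is the definition. Suppose that $c^{(i+1)}\le w$. Let $u\ge w$, $b\in D_u$, and $u\not\models P(b)$. Then $b>u\ge c^{(i+1)}$, so $b\ge c^{(i)}$, and $u\models P(b)\to S_i(c)$ by the induction hypothesis. Hence $w\models S_{i+1}(c)$.

Suppose instead that $w<b$, where $b=c^{(i+1)}$. There is a world $u$ with $w\le u<b$ and $b\in D_u$. Then $u\not\models P(b)$. Also $u\not\models P(b)\to S_i(c)$, because at the world $b$ the premise holds and the conclusion fails. Hence $w\not\models S_{i+1}(c)$.

We turn to the second equivalence. If $c^{(i)}\in D_w$, then $c^{(i)}$ is a witness for~$B_i(c)$. Let $c^{(i)}\notin D_w$; then $w<c^{(i)}$. Suppose that $w\models P(b)\leftrightarrow S_i(c)$ for some $b\in D_w$. Since $S_i(c)$ fails at $w$, we have $w<b$. Evaluating the equivalence at the worlds $b$ and $c^{(i)}$, we get $c^{(i)}\le b$ and $b\le c^{(i)}$. So $c^{(i)}=b\in D_w$, a contradiction.
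\end{proof}

Say that a linear frame \emph{accommodates} a table if there are a world $r$, an order embedding $\iota$ of the set of entries into $\{w:w>r\}$, and, for each row $a$, a \emph{block} of worlds $d_0(a)>d_1(a)>\ldots>d_{k+1}(a)$ such that
\begin{itemize}
\item $d_{k+1}(a)>\iota(C_i(a))$, for all $i$;
\item of the blocks of two distinct rows, one lies entirely below the other.
\end{itemize}
This property passes from a linear frame to every linear frame containing a copy of it.

\begin{lemma}\label{lem:realize}
If $\T\models\theta$ and a linear frame $\F$ accommodates $\T$, then $\theta^\sharp$ is refuted on~$\F$.
\end{lemma}

\begin{proof}
Define a diagonal model on the cone of~$r$. Let $\mathcal D$ be the union of the blocks and, for every row $a$ and $1\le i\le k$, let
$$
d_0(a)\in D_w \iff w\ge r,\qquad
d_1(a)\in D_w \iff w>r,\qquad
d_{i+1}(a)\in D_w \iff w\ge\iota(C_i(a)).
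$$
Each individual is present at a world below its block, as required. Blocks do not interleave, so $d_0(a)^{(i)}=d_i(a)$ for $i\le k+1$. By Lemma~\ref{lem:key}, $Q(d_0(a))$ holds exactly at the worlds $w>r$, and $B_{i+1}(d_0(a))$ exactly at the worlds $w\ge\iota(C_i(a))$. The domain $D_r$ consists of the individuals~$d_0(a)$. Hence, for any $c\in D_r$, the map $a\mapsto d_0(a)$ is a bijection from the rows of $\T$ onto those of $\T(r,c)$ that preserves the truth values of the atoms. So $\T(r,c)\models\theta$. By Lemma~\ref{lem:transl}(b), $r\models\theta^\circ(c,c)$, and therefore $r\not\models\theta^\sharp$. It remains to apply~(K1).
\end{proof}

Call a table \emph{thin} if its entries form an order of type $\omega$ and each of them occurs in only finitely many rows.

\begin{lemma}\label{lem:accom}
Let $\T$ be a table over a linear order.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\T$ is finite, then a finite linear frame accommodates it.
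\item If $\T$ is thin, then $\omega$ accommodates $\T$, and $1+\omega^\ast$ accommodates $\T^\op$.
\item If the entries are well-ordered, then a well-order accommodates $\T$, and a Noetherian linear frame accommodates~$\T^\op$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the ordered set of entries of the table to be accommodated. Immediately after each entry $v$, insert the blocks of all rows whose greatest entry is~$v$. Then add a least world~$r$. In (a) and (b), finitely many worlds are inserted after each entry, so the frame has the stated type. In (c), arrange the blocks inserted after each entry in a well-order or in the converse of a well-order, respectively.
\end{proof}

\section{Main construction}

Let $M$ be a machine with $m$ registers. We describe its computations by tables whose rows stand for configurations. The conditions we impose resemble functional and inclusion dependencies in databases, whose joint implication problem is undecidable~\cite{Mitchell,CV}.

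For each register $i$, take a column $H_i$ for its value and a column $H_i^+$ for the next value. For each state $s$, take a column~$T_s$. Define the table formulas
$$
\begin{array}{lcl}
\Succ & = & \displaystyle\forall x\forall y\bigwedge_{i,j=1}^m\Big(H_i(x)<H_i^+(x)\wedge\big(H_i(x)=H_j(y)\leftrightarrow H_i^+(x)=H_j^+(y)\big)\Big);\smallskip\\
\State_s(x) & = & \displaystyle T_s(x)=H_1(x)\wedge\bigwedge_{t\ne s}T_t(x)\ne H_1(x);\smallskip\\
\Init(x) & = & \displaystyle\State_\ini(x)\wedge\bigwedge_{i=1}^m H_i(x)=H_1(x).
\end{array}
$$
Let $\Move_i^{0}$, $\Move_i^{1}$, and $\Move_i^{-1}$ be, respectively,
$$
H_i(y)=H_i(x),\qquad H_i(y)=H_i^+(x),\qquad H_i^+(y)=H_i(x).
$$
Let $\Step(x,y)$ be the disjunction, over the instructions $\tup{s,\gamma,\delta,s'}$ of $M$, of the formulas
$$
\State_s(x)\wedge\gamma\big(H_1(x),\ldots,H_m(x)\big)\wedge\State_{s'}(y)\wedge\bigwedge_{i=1}^m\Move_i^{\delta_i}.
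$$
Finally, put
$$
\theta_M ~=~ \Succ\wedge\exists x\,\Init(x)\wedge\forall x\,\big(\State_\fin(x)\vee\exists y\,\Step(x,y)\big)
\qquad\mbox{and}\qquad
\varphi_M~=~\theta_M^\sharp.
$$

The \emph{standard table} of a computation $\tup{s_n,\bar r(n)}$ is the table over $\Z$ with one row $n$ for each configuration and the entries
$$
H_i(n)=r_i(n),\qquad H_i^+(n)=r_i(n)+1,\qquad
T_s(n)=\begin{cases}r_1(n)&\mbox{if } s=s_n;\\ r_1(n)+1&\mbox{otherwise.}\end{cases}
$$

\begin{lemma}\label{lem:standard}
The standard table of an accepting or infinite computation of $M$ satisfies~$\theta_M$. If $M$ is drifting and the computation is infinite, then the table is thin.
\end{lemma}

\begin{proof}
The formula $\Succ$ holds by the choice of $H_i^+$, and $\State_s(n)$ holds iff $s=s_n$. Hence $\Init(0)$ holds, and so does $\Step(n,n+1)$ whenever $n+1$ is a row. The last row, if there is one, satisfies $\State_\fin$. For the second claim, the entries are natural numbers, and the least entry of the row $n$ tends to infinity with~$n$.
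\end{proof}

A \emph{path} in a table is a finite or infinite sequence of rows $a_0,a_1,\ldots$ such that $\Init(a_0)$ holds and consecutive rows satisfy $\Step(a_n,a_{n+1})$.

\begin{lemma}\label{lem:path}
Let a table over a partial order satisfy $\theta_M$. For every path $a_0,a_1,\ldots$ there is a computation $\tup{s_n,\bar r(n)}$ of the same length such that $\State_{s_n}(a_n)$ holds for all $n$, and
\begin{equation}\label{eq:path}
H_i(a_n)=H_j(a_l)\iff r_i(n)=r_j(l),
\end{equation}
for all $i,j,n,l$. For some path, this computation is accepting or infinite.
\end{lemma}

\begin{proof}
By $\Succ$, the pairs $\tup{H_i(a),H_i^+(a)}$ form the graph of an injective partial function $\sigma$ with $v<\sigma(v)$. Put $v_0=H_1(a_0)$. The integers $p$ for which $\sigma^p(v_0)$ is defined form an interval, on which $p\mapsto\sigma^p(v_0)$ is strictly increasing, and hence injective. So \eqref{eq:path} will follow from
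\begin{equation}\label{eq:sigma}
H_i(a_n)=\sigma^{r_i(n)}(v_0).
\end{equation}
We construct the computation by induction, maintaining \eqref{eq:sigma} and $\State_{s_n}(a_n)$. For $n=0$, both hold by $\Init(a_0)$. Let $\tup{s,\gamma,\delta,s'}$ be an instruction witnessing $\Step(a_n,a_{n+1})$. A row satisfies at most one of the formulas $\State_t$, so $s=s_n$. By~\eqref{eq:sigma} and injectivity, $\gamma(\bar r(n))$ is true. Apply the instruction. The formula $\Move_i^{\delta_i}$ gives $H_i(a_{n+1})=\sigma^{\delta_i}(H_i(a_n))$, which is \eqref{eq:sigma} for $n+1$.

By the last two conjuncts of $\theta_M$, some path is infinite or ends in a row satisfying $\State_\fin$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $M_e$ be the machines of Lemma~\ref{lem:mach}\textup{(a)}, and write $\varphi_e$ for $\varphi_{M_e}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $e\in K_1$, then $\varphi_e\in\QInt$.
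\item If $e\notin K_1$, then $\varphi_e$ is refuted on every linear frame containing a copy of~$\omega$.
\item $\varphi_e$ is refuted on a finite linear frame iff $e\in K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\varphi_e$ is refuted on some frame. By Lemmas~\ref{lem:extract} and~\ref{lem:path}, $M_e$ has an accepting or infinite computation, so $e\notin K_1$. This proves~(a). If the frame is finite, then the table has finitely many distinct entries, and by \eqref{eq:path} the registers take finitely many values. As $M_e$ is drifting, the computation is then accepting, so $e\in K_0$.

Conversely, if $e\notin K_1$, then by Lemma~\ref{lem:standard} the sentence $\theta_{M_e}$ holds in a table over $\Z$ which is finite if $e\in K_0$ and thin otherwise. Lemmas~\ref{lem:accom} and~\ref{lem:realize} give (b) and the remaining half of~(c).
\end{proof}

\section{Immediate theorems}

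We can now answer the first two questions of~\cite{Ryb}.

\begin{theorem}\label{th:main}
The positive fragment of\/ $\QLC$ is $\Sigma^0_1$-complete in the language with two individual variables and a single unary predicate letter. The positive fragment of\/ $\QLCcd$ is $\Sigma^0_1$-complete in the language with two individual variables and two unary predicate letters.
\end{theorem}

\begin{proof}
Both logics are recursively enumerable. By Lemma~\ref{lem:main}, $e\in K_1$ iff $\varphi_e\in\QLC$. By Lemma~\ref{lem:rel}, this is equivalent to $\varphi_e^E\in\QLCcd$.
\end{proof}

The same formulas serve for whole intervals of logics.

\begin{theorem}\label{th:interval}
Let $L$ be a logic containing $\QInt$, and let $\F$ be a linear frame containing a copy of~$\omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L\subseteq\Le\F$, then $L^+$ is $\Sigma^0_1$-hard in~$\La$.
\item If $L\subseteq\Le\Fin$, then $L^+$ is undecidable in~$\La$.
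\end{enumerate}
With $\Lc$ in place of $\Le$, the same holds in $\Lb$, and also in the language with two variables and a single letter of any arity greater than one.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:main}, the set $\{e:\varphi_e\in L\}$ equals $K_1$ in case~(a). In case~(b), it contains $K_1$ and is disjoint from $K_0$, so it is undecidable. For the last claim, use $\varphi_e^E$ or $\varphi_e^R$ and Lemma~\ref{lem:rel}.
\end{proof}

Part (a) applies to $\Z$, $\Q$, $\mathbb R$, and all infinite ordinals. For the next two corollaries, note that it is decidable whether a given monadic sentence is refuted on a given finite frame, with expanding or with constant domains. Indeed, using a classical letter for each domain $D_w$ and for each predicate at each world, we can express this as satisfiability of a classical monadic sentence.

\begin{corollary}\label{cor:dich}
Let $\Cl$ be a class of linear frames. If the sizes of its frames have a common finite bound, then the monadic fragments of $\Le\Cl$ and $\Lc\Cl$ are decidable. Otherwise, $(\Le\Cl)^+$ is undecidable in $\La$ and $(\Lc\Cl)^+$ is undecidable in~$\Lb$.
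\end{corollary}

\begin{proof}
In the first case, $\Cl$ has finitely many frames up to isomorphism. In the second, every finite linear frame is a monotone image of a frame in $\Cl$, so (K2) and Theorem~\ref{th:interval}(b) apply.
\end{proof}

\begin{corollary}\label{cor:fin}
The fragments $(\Le\omega^\ast)^+$ in $\La$ and $(\Lc\omega^\ast)^+$ in $\Lb$ are $\Pi^0_1$-complete, and so are the monadic fragments of both logics.
\end{corollary}

\begin{proof}
By (K1), the logics of $\omega^\ast$ are those of~$\Fin$. The observation above gives the upper bound. Lemmas~\ref{lem:main}(c) and~\ref{lem:rel} give the lower one.
\end{proof}

For a closed set $V\subseteq[0,1]$ containing $0$ and $1$, let $\logic G_V$ be the first-order G\"odel logic with truth values in $V$; see~\cite{BPZ}. It contains~$\QInt$. The $(n+1)$-valued G\"odel logic is the constant domain logic of the $n$-element linear frame. The intersection of the finite-valued G\"odel logics is $\logic G_\uparrow$, the logic of $\{1-1/n:n\ge1\}\cup\{1\}$~\cite{BPZ}. Thus, $\logic G_\uparrow=\Lc\Fin$.

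\begin{corollary}\label{cor:goedel}
For every infinite $V$, the positive fragment of\/ $\logic G_V$ is undecidable in~$\Lb$. The monadic fragment of\/ $\logic G_\uparrow$ is $\Pi^0_1$-complete.
\end{corollary}

\begin{proof}
An infinite $V$ contains sets of truth values of every finite size, so $\logic G_V\subseteq\Lc\Fin$. Apply Theorem~\ref{th:interval} and Corollary~\ref{cor:fin}.
\end{proof}

The modal logics $\logic{QK4.3}$ and $\logic{QS4.3}$ are known to be undecidable with two variables, one unary letter, and one proposition letter~\cite{RSh21,RSh23}. The proposition letter can now be dropped.

\begin{corollary}
The logics $\logic{QK4.3}$ and $\logic{QS4.3}$ are $\Sigma^0_1$-complete in the modal language with two individual variables and a single unary predicate letter.
\end{corollary}

\begin{proof}
Take the G\"odel translation of $\varphi_e$, with $\psi\wedge\Box\psi$ in place of~$\Box\psi$. It has the same letter and variables. By Lemma~\ref{lem:main}, it belongs to $\logic{QK4}$ if $e\in K_1$, and is refuted on $\tup{\N,\le}$ otherwise. Both logics are recursively enumerable, contain $\logic{QK4}$, and are valid on that frame.
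\end{proof}

\section{High undecidability}

So far the order of the entries has only served to keep register values distinct. We now use it to test infinitary properties of computations. The next lemma relates this order to the frame.

\begin{lemma}\label{lem:upsets}
If a linear frame is scattered, well-ordered, or Noetherian, then so is the chain of its upward closed sets, ordered by reverse inclusion.
\end{lemma}

\begin{proof}
Let $J$ be $\Q$, $\omega^\ast$, or $\omega$, and suppose that $J$ embeds into this chain. The lexicographic product $J\times\{0,1\}$ embeds into $J$, and so into the chain, say by $\tup{j,i}\mapsto U_{j,i}$. Choose $w_j\in U_{j,0}\setminus U_{j,1}$. If $j<j'$, then $U_{j,1}$ contains $w_{j'}$ but not $w_j$, so $w_j<w_{j'}$. Thus $J$ embeds into the frame.
\end{proof}

To express recurrence, we attach an interval to every row and split it in two at each step until the machine visits~$\sig$. If that never happens, a dense order appears. Forcing a dense set of truth values is also the idea behind the non-axiomatizability proofs in~\cite{BPZ}.

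Add columns $X$, $Y$, $Z$ and define
$$
\begin{array}{lcl}
\mathit{Left}(x) & = & \exists y\,\big(\Step(x,y)\wedge X(y)=X(x)\wedge Z(y)=Y(x)\big);\smallskip\\
\mathit{Right}(x) & = & \exists y\,\big(\Step(x,y)\wedge X(y)=Y(x)\wedge Z(y)=Z(x)\big);\smallskip\\
\eta_M & = & \theta_M\wedge\forall x\,\Big(X(x)<Y(x)<Z(x)\wedge\big(\State_\sig(x)\vee(\mathit{Left}(x)\wedge\mathit{Right}(x))\big)\Big).
\end{array}
$$

\begin{lemma}\label{lem:rec1}
If a drifting machine $M$ has a recurrent computation, then $\eta_M$ holds in a thin table.
\end{lemma}

\begin{proof}
Let $p(n)$ be the greatest $p\le n$ such that $p=0$ or $s_{p-1}=\sig$. In the standard table of the computation, replace the row $n$ by copies $\tup{n,j}$, where $0\le j<2^{n-p(n)}$. This preserves~$\theta_M$. Give the row $\tup{n,j}$ the rational entries
$$
X=p(n)+j\cdot2^{p(n)-n},\qquad Z=p(n)+(j+1)\cdot2^{p(n)-n},\qquad Y=(X+Z)/2.
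$$
If $s_n\ne\sig$, then $p(n+1)=p(n)$, and the rows $\tup{n+1,2j}$ and $\tup{n+1,2j+1}$ witness $\mathit{Left}$ and $\mathit{Right}$. So $\eta_M$ holds. Both $p(n)$ and the registers tend to infinity. Hence, for every bound, only finitely many rows have an entry below it, and the table is thin.
\end{proof}

\begin{lemma}\label{lem:rec2}
Let $M$ have no accepting computation. If $\eta_M$ holds in a table over a scattered linear order, then $M$ has a recurrent computation.
\end{lemma}

\begin{proof}
We claim that from every row $a$ one can reach, by zero or more applications of $\Step$, a row satisfying $\State_\sig$. Suppose not. Starting with $a$, choose rows $a_\tau$ for all finite binary words $\tau$ so that $a_{\tau0}$ and $a_{\tau1}$ witness $\mathit{Left}(a_\tau)$ and $\mathit{Right}(a_\tau)$. The intervals from $X$ to $Z$ are nested along each branch, so $Y(a_{\tau0\mu})<Y(a_\tau)<Y(a_{\tau1\nu})$ for all words $\tau,\mu,\nu$. Thus the entries $Y(a_\tau)$ are ordered like the dyadic rationals in $(0,1)$, which is impossible in a scattered order.

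By Lemma~\ref{lem:path}, no path contains a row satisfying $\State_\fin$. So every finite path can be extended by one step and then, by the claim, to a row satisfying $\State_\sig$. Repeating this, we obtain an infinite path whose computation is recurrent.
\end{proof}

\begin{theorem}\label{th:scattered}
Let $\Cl$ be a class of scattered linear frames, at least one of which has an infinite cone. Then $(\Le\Cl)^+$ is $\Pi^1_1$-hard in~$\La$. If $\Le\Cl\subseteq L\subseteq\Lc\Cl$, then $L^+$ is $\Pi^1_1$-hard in~$\Lb$.
\end{theorem}

\begin{proof}
Take the machines $M_e$ of Lemma~\ref{lem:mach}(b) for a $\Sigma^1_1$-complete set~$K$. An infinite cone contains a copy of $\omega$ or of $1+\omega^\ast$. Let $\psi_e$ be $\eta_{M_e}^\sharp$ if some frame of $\Cl$ contains a copy of $\omega$, and $(\eta_{M_e}^\op)^\sharp$ otherwise.

If $e\in K$, then $\psi_e$ is refuted on a frame of $\Cl$ by Lemmas~\ref{lem:rec1}, \ref{lem:accom}(b), and~\ref{lem:realize}. Conversely, let $\psi_e$ be refuted on a frame of~$\Cl$. The converse of a scattered order is scattered, so in either case Lemmas~\ref{lem:extract} and~\ref{lem:upsets} show that $\eta_{M_e}$ holds in a table over a scattered linear order. By Lemma~\ref{lem:rec2}, $e\in K$. The claim about $L$ follows by Lemma~\ref{lem:rel}.
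\end{proof}

Upper bounds come from~(K3). A countable model, together with its truth relation, can be coded by a set of natural numbers, and being such a code is an arithmetical condition. Hence both logics of a computable frame are in~$\Pi^1_1$. Being well-ordered and being Noetherian are $\Pi^1_1$ conditions that pass to subframes, so the logics of these two classes of linear frames are in~$\Pi^1_2$.

\begin{corollary}\label{cor:omega}
Let $\F$ be $\omega$, $\Z$, $1+\omega^\ast$, or any infinite computable ordinal. Then $(\Le\F)^+$ in $\La$ and $(\Lc\F)^+$ in $\Lb$ are $\Pi^1_1$-complete.
\end{corollary}

A frame such as $\Q+\omega$ is scattered only from some point on. To treat it, we need the table to reappear arbitrarily late.

\begin{lemma}\label{lem:cofinal}
If $\theta$ holds in a thin table $\T$, then there is a model on $\omega$ in which $\theta^\sharp$ fails at every world.
\end{lemma}

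\begin{proof}
We may assume that the entries are natural numbers. There are countably many pairs consisting of a number $j\in\N$ and a row~$a$. For each of them in turn, choose a block $d^j_0(a)>\ldots>d^j_{k+1}(a)$ of even numbers that lies above the blocks already chosen and above all $2(j+1+C_i(a))$. Consider the diagonal model whose individuals are the members of the blocks, and in which $d^j_0(a)$, $d^j_1(a)$, and $d^j_{i+1}(a)$, for $1\le i\le k$, enter the domain at the worlds
$$
2j,\qquad 2j+1,\qquad\mbox{and}\qquad 2(j+1+C_i(a)),
$$
respectively.

Let $c\in D_{2j}$. We claim that $Q(c)$ fails at $2j$ and holds at $2j+1$ exactly when $c$ has the form $d^j_0(a)$. If $c^{(1)}$ exists, then by Lemma~\ref{lem:key} the condition means that $c^{(1)}$ enters the domain at $2j+1$, that is, $c^{(1)}=d^j_1(a)$ for some~$a$. Otherwise, $c$ is the least individual, which is not of the form $d^j_0(a)$. Then $S_1(c)$ is true, so $Q(c)$ is equivalent to $\exists y\,P(y)$. The latter first holds at the even world $c$, so the condition fails. This proves the claim.

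Fix a row $a$. By the claim, the rows of $\T(2j,d^j_0(a))$ are exactly the individuals $d^j_0(b)$, where $b$ is a row of~$\T$. By Lemma~\ref{lem:key}, this table is a copy of~$\T$. So $2j\not\models\theta^\sharp$ by Lemma~\ref{lem:transl}(b). As $j$ is arbitrary and truth is inherited upwards, $\theta^\sharp$ fails everywhere.
\end{proof}

We can now classify the countable linear frames. In the unrestricted language with constant domains, the recursively enumerable cases are known from~\cite{BPZ,BP}.

\begin{theorem}\label{th:countable}
Let $\F$ be a countably infinite linear frame, and let $\Lambda$ be the $\La$-fragment of $\Le\F$ or the $\Lb$-fragment of $\Lc\F$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\F$ is isomorphic to $\omega^\ast$, then $\Lambda$ is $\Pi^0_1$-complete.
\item If no cone of $\F$ is scattered, or if $\F$ is not scattered and has a greatest world, then $\Lambda$ is $\Sigma^0_1$-complete.
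\item In all other cases, $\Lambda$ is $\Pi^1_1$-hard; it is $\Pi^1_1$-complete if $\F$ is computable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Corollary~\ref{cor:fin}.

(b) Hardness follows from Theorem~\ref{th:interval}(a). For the upper bound, identify two worlds if the interval between them is scattered. The classes are convex and scattered, and the quotient $\F'$ is a countable dense order with more than one point~\cite{Rosenstein}. So $\F'$ is $\Q$, possibly with endpoints added. In the first case of (b), it has no greatest point, because a greatest class would contain a scattered cone.

Let $\Cl$ be the class of all linear frames in the first case, and of all linear frames with a greatest world in the second. Let $\mathfrak G\in\Cl$ be countable and have a least world. The lexicographic product $\mathfrak G\times\Q$ is isomorphic to $\Q$, so $\Q$ maps monotonically onto~$\mathfrak G$. Sending the endpoints of $\F'$ to those of $\mathfrak G$, we see that $\F'$, and hence $\F$, maps monotonically onto~$\mathfrak G$. Since $\F\in\Cl$, it follows from (K1)--(K3) that the logics of $\F$ coincide with those of $\Cl$, which are recursively enumerable.

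(c) The upper bound was noted above. An infinite linear frame whose cones are all finite is isomorphic to~$\omega^\ast$. So, if $\F$ is scattered, Theorem~\ref{th:scattered} applies. Otherwise, $\F$ has a scattered cone and no greatest world. Take $M_e$ and $K$ as in the proof of Theorem~\ref{th:scattered}. We show that $e\in K$ iff $\neg\neg\eta_{M_e}^\sharp$ is refuted on~$\F$; by Lemma~\ref{lem:rel}, this suffices.

Being countable and having no greatest world, $\F$ maps monotonically onto~$\omega$. If $e\in K$, then Lemmas~\ref{lem:rec1} and~\ref{lem:cofinal} and (K2) give a model on $\F$ in which $\eta_{M_e}^\sharp$ fails everywhere, and so does its double negation. Conversely, if the double negation is refuted, then $\eta_{M_e}^\sharp$ fails throughout some cone. In particular, it fails at a world whose cone is scattered. By Lemmas~\ref{lem:extract}, \ref{lem:upsets}, and~\ref{lem:rec2}, $e\in K$.
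\end{proof}

It remains to consider the class of Noetherian linear frames. Add to the columns of $\theta_M$ two columns $N_1$ and $N_2$, which will hold ranks of the values of the first two registers, and put
$$
\zeta_M=\theta_M\wedge\forall x\forall y\bigwedge_{i,j=1}^{2}\big(H_i(x)=H_j(y)\to N_i(x)=N_j(y)\big)\wedge\forall x\,\big(\State_\sig(x)\to N_1(x)<N_2(x)\big).
$$

\begin{lemma}\label{lem:rank}
Let $M$ be a non-negative machine without accepting computations. Then $\zeta_M$ holds in a table over a well-order iff $M$ has an infinite computation with well-founded output.
\end{lemma}

\begin{proof}
Given such a computation, choose a function $\rho$ from $\N$ to the ordinals with $\rho(p)<\rho(p')$ for all $\tup{p,p'}$ in the output. Extend the standard table by $N_i(n)=\rho(r_i(n))$. All entries are ordinals, and $\zeta_M$ holds.

Conversely, let $\zeta_M$ hold in a table over a well-order. Lemma~\ref{lem:path} gives an infinite path $a_0,a_1,\ldots$ and its computation. By \eqref{eq:path} and the second conjunct of $\zeta_M$, the equalities $\rho(r_i(n))=N_i(a_n)$, for $i=1,2$, define a partial function~$\rho$. By the third conjunct, $\rho(p)<\rho(p')$ for all $\tup{p,p'}$ in the output. So the output is well-founded.
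\end{proof}

\begin{theorem}\label{th:noeth}
Let $\Cl$ be the class of well-orders or the class of Noetherian linear frames. Then $(\Le\Cl)^+$ in $\La$ and $(\Lc\Cl)^+$ in $\Lb$ are $\Pi^1_2$-complete.
\end{theorem}

\begin{proof}
The upper bound was noted above. Take the machines $M_e$ of Lemma~\ref{lem:mach}(c) for a $\Sigma^1_2$-complete set~$K$. Use $\zeta_{M_e}^\sharp$ for well-orders and $(\zeta_{M_e}^\op)^\sharp$ for Noetherian frames. By Lemmas~\ref{lem:extract} and~\ref{lem:upsets} in one direction, and Lemmas~\ref{lem:accom}(c) and~\ref{lem:realize} in the other, this sentence is refuted on a frame of $\Cl$ iff $\zeta_{M_e}$ holds in a table over a well-order. By Lemma~\ref{lem:rank}, this happens iff $e\in K$. For constant domains, apply Lemma~\ref{lem:rel}.
\end{proof}

\section{Decidable fragments}

With constant domains we have used two unary letters. We now show that the second one is needed.

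\begin{proposition}\label{prop:dec}
Let $\Cl$ be the class of all linear frames, of finite linear frames, of well-orders, or of Noetherian linear frames, or let $\Cl=\{\omega\}$. Then $\Lc\Cl$ is decidable in the language with a single unary letter, any number of nullary letters, and any number of variables.
\end{proposition}

\begin{proof}
Let $\varphi$ be a sentence of this language. A \emph{code} is a linear order partitioned into non-empty sets $W$ and $D$, together with an upward closed subset of $W$ for each nullary letter of~$\varphi$. A code determines a model on $W$ with constant domain $D$, in which $w\models P(a)$ iff $a<w$.

Every constant domain model on a linear frame arises in this way. Indeed, insert each individual $a$ into the cut between the worlds where $P(a)$ fails and those where it holds, and order arbitrarily the individuals that fall into the same cut.

The truth clauses effectively turn `$\varphi$ fails at some world' into a first-order sentence about the code. The condition that $W$ is isomorphic to a frame of $\Cl$ is monadic second-order in each of the listed cases. By (K3), only countable codes need be considered. Thus $\varphi\notin\Lc\Cl$ iff a certain monadic second-order sentence, computable from $\varphi$, holds in some countable linear order. The monadic second-order theory of countable linear orders is decidable by Rabin's theorem~\cite{Rabin}.
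\end{proof}

\begin{theorem}\label{th:class}
Consider the language with $n$ individual variables, where $1\le n\le\omega$, and a decidable set $\Sigma$ of predicate letters.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\QLC$ is decidable in this language iff $n=1$ or all letters of\/ $\Sigma$ are nullary.
\item $\QLCcd$ is decidable in this language iff $n=1$ or $\Sigma$ consists of nullary letters and at most one unary letter.
\end{enumerate}
In every undecidable case, the positive fragment is already $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
The one-variable fragments of both logics are decidable~\cite{CMRT}. Arities do not matter here: $R(x,\ldots,x)$ behaves as a unary atom, and a nullary letter can be replaced by $\forall x\,U(x)$ with a new unary~$U$. If all letters are nullary, then the quantifiers are vacuous, and we have the decidable propositional logic~$\logic{LC}$. The remaining decidable case of (b) is Proposition~\ref{prop:dec}.

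In all other cases, $n\ge2$. If $\Sigma$ has a letter of arity greater than one, use the last claim of Theorem~\ref{th:interval} with $\F=\omega$. Otherwise, use Theorem~\ref{th:main}.
\end{proof}

\section{Conclusion}

For $\QLC$ and $\QLCcd$, the decision problem is now settled for all fragments given by variables and predicate letters. The two logics differ only in the case of a single unary letter. The reason is that the world at which an individual enters the domain acts as a second letter, and Lemma~\ref{lem:key} lets us read it with two variables. By Theorem~\ref{th:countable} and the upper bounds in its proof, for every infinite computable linear frame other than $\omega^\ast$ these small fragments are many-one equivalent to the whole logic.

Some questions about particular frames remain. For uncountable frames and for non-computable frames in Theorem~\ref{th:countable}(c), we have proved only lower bounds. Also, Proposition~\ref{prop:dec} uses monadic second-order definability of the class, and we have not determined whether it extends to every class of linear frames.

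\end{document}
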